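\documentclass{amsart}
\usepackage{palatino}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[hmargin=3cm, vmargin=3.1cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand\pr{\noindent\textit{Proof} : }
\renewcommand\O{\mathscr{O}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\rk{\operatorname{rk}}
\newcommand\gon{\operatorname{gon}}
\newcommand\End{\operatorname{End}}
\newcommand\sHom{\mathscr{H}\!om}
\newcommand\sEnd{\mathscr{E}nd}

\begin{document}
\title{Theta divisors and Segre invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a general curve, a vector bundle of integral slope has a theta divisor as soon as its Segre invariant exceeds a constant depending only on its rank.
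\end{abstract}
\maketitle
\bigskip

Let $C$ be a smooth complex projective curve of genus $g\geq 2$. A vector bundle $E$ on $C$ satisfies \emph{Raynaud's condition} if, for a general line bundle $L$ of any given degree, one of the spaces $H^0(E\otimes L)$, $H^1(E\otimes L)$ is zero. When the slope $\mu(E)$ is an integer, this means that $E$ has a \emph{theta divisor}: the line bundles $L$ of degree $g-1-\mu(E)$ with $H^0(E\otimes L)\neq 0$ form a divisor. Such a bundle is semi-stable. The semi-stable bundles of rank $r$ and trivial determinant which have no theta divisor form the base locus $\mathscr{B}_r$ of the determinant line bundle on the moduli space $\mathscr{SU}_C(r)$ \cite{BNR}.

The problem of deciding which semi-stable bundles satisfy this condition goes back to \cite{R}; see \cite{B} for a survey. Raynaud proved that they all do in rank $2$, and in rank $3$ on a general curve, and he found counter-examples in higher rank. Further counter-examples are given in \cite{Po}, \cite{S}, \cite{Pa}, leading to lower bounds for $\dim\mathscr{B}_r$. The difficulty disappears if $L$ is replaced by a bundle of higher rank \cite{F}; see \cite{L} for a recent bound on that rank. For line bundles, there is a characterization of the base points by maps from Raynaud's bundles \cite{H}, a sufficient condition in terms of degenerations of $C$ \cite{JM}, and a number of results on exterior powers of kernel bundles \cite{FMP}, \cite{FL}. As far as I know, no numerical criterion has been given in rank $\geq 4$. We obtain one in terms of the \emph{Segre invariant}
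\[s(E):=\min_F\,(\rk F\cdot\deg E-\rk E\cdot\deg F)\ ,\]
where $F$ runs over the subbundles of $E$ other than $0$ and $E$. Thus $E$ is semi-stable if and only if $s(E)\geq 0$, while a general bundle of rank $r$ has $s(E)\geq (r-1)(g-1)$. It turns out that semi-stability is the only obstruction, up to an error which is independent of the genus:

\begin{thm*}
For each $r\geq 2$ there is a constant $c(r)>0$ with the following property. Let $C$ be either a general curve of arbitrary genus, or any curve of gonality $\geq c(r)$ with $\End(JC)=\Z$. Then every rank $r$ vector bundle $E$ on $C$ with $s(E)\geq c(r)$ satisfies Raynaud's condition.
\end{thm*}

\begin{cor*}
For a general curve of genus $g$, the base locus $\mathscr{B}_r$ has codimension at least $(r-1)(g-1)-c(r)$ in $\mathscr{SU}_C(r)$.
\end{cor*}

Indeed the stable bundles for which the above minimum is equal to $s$, and is attained in rank $j$, form a locus of codimension $\geq j(r-j)(g-1)-s$ \cite{RT}; and the strictly semi-stable locus has codimension $2(r-1)(g-1)-1$. Our proof does not give an explicit value for $c(r)$. The hypothesis on $\End(JC)$ serves only through Lemma \ref{corr}; I do not know whether it can be removed.

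\medskip
The idea is to study the linear relations between products of sections of twists of $E$ and of $E^*$. If Raynaud's condition fails there is at least one such relation. We will see that when $s(E)$ is large, this forces so many others that the genus must be bounded.

We denote by $K$ the canonical bundle of $C$, and by $J^d$ the variety of line bundles of degree $d$. For $D$ effective we view $H^0(F(-D))$ as a subspace of $H^0(F)$. All our constructions depend algebraically on parameters in an irreducible variety, and ``general'' refers to a dense open subset of that variety. We will use constantly that if $(L,y)$ is general in $J^d\times C$, then $(L(\pm y),y)$ is general in $J^{d\pm 1}\times C$. The main tool is the following way of recognizing the sections of a subsheaf.

\begin{prop*}
Let $F$ be a vector bundle on $C$, and $d,d'$ integers with $d'\geq d+2$. Suppose given, for $d\leq e\leq d'$ and $L$ general in $J^e$, a subspace $N(L)\subset H^0(F\otimes L)$ of dimension $n_e$, depending algebraically on $L$. Assume that for $d<e\leq d'$ the number $q=n_e-n_{e-1}$ is independent of $e$, and that
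\begin{equation}\label{comp}
N(L(-y))=N(L)\cap H^0(F\otimes L(-y))\qquad\text{for $(L,y)$ general in $J^e\times C$.}
\end{equation}
Then there is a subsheaf $G\subset F$ of rank $q$ such that $N(L)=H^0(G\otimes L)$ and $H^1(G\otimes L)=0$ for $L$ general in $J^e$, $d\leq e\leq d'$.
\end{prop*}
\pr We first extend $N$ to all degrees $\geq d$, keeping the same properties. Suppose this is done up to degree $e\geq d+2$. For $(L,y_1,y_2)$ general in $J^{e+1}\times C^2$, put $S:=N(L(-y_1))+N(L(-y_2))$. By (\ref{comp}) the two summands meet along $N(L(-y_1-y_2))$, so $\dim S=n_e+q$. The same count one degree lower gives, for $y$ general,
\[N(L(-y))=N(L(-y-y_1))+N(L(-y-y_2))\subset S\ .\]
It follows that $S$ is independent of the general pair $(y_1,y_2)$; we call it $N(L)$. The evaluation map of $S$ at $y$ has rank $\geq q$, because $S$ contains $N(L(-y_1))$. Its kernel contains $N(L(-y))$, hence is equal to it. This is (\ref{comp}) in degree $e+1$.

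For $L$ general of degree $e>d$, let $G_L$ be the image of $N(L)\otimes L^{-1}\rightarrow F$; it has rank $q$ by (\ref{comp}). For $y$ general, $G_L$ contains $G_{L(-y)}(-y)$ and is saturated in $F$ at $y$, so it contains $G_{L(-y)}$. Thus $\deg G_L$ is a non-decreasing function of $e$. It is bounded above, hence constant for $e$ at least equal to some $e_0$. We then have $G_{L(D)}=G_L$ for $L$ general in $J^{e_0}$ and $D$ a general effective divisor of any degree. When $\deg D\geq g$ the pair $(L,L(D))$ is general; therefore $G_L$ is a fixed subsheaf $G$ for $L$ general of degree $\geq e_0$.

Let $L$ be general in $J^{e_0}$, and let $A$ be a general line bundle of large degree. Applying (\ref{comp}) to the points of a general divisor of $|A|$ gives
\[H^0(A)\cdot N(L)\subset N(L\otimes A)\subset H^0(G\otimes L\otimes A)\ .\]
The outer terms are equal, since $N(L)$ generates $G\otimes L$ and $\deg A$ is large. So the equality $N(L)=H^0(G\otimes L)$ holds in large degree, and then by (\ref{comp}) in each degree $e\geq d$. Finally $h^0(G\otimes L)$ and $\chi(G\otimes L)$ both increase by $q$ when $e$ increases by $1$; thus $h^1(G\otimes L)$ is independent of $e\geq d$, hence zero.\qed

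\medskip
We need three more lemmas. The first one is a weak form of Raynaud's condition.

\begin{lem}\label{van}
$a)$ Let $E$ be semi-stable of rank $r$. If $\mu(E)+d\geq g+r$, then $H^1(E\otimes L)=0$ for $L$ general in $J^d$.

$b)$ Let $F$ be a vector bundle with $H^1(F\otimes L)=0$ for $L$ general in $J^d$. If $L$ is general of degree $\geq d+2m$, then $H^1(F\otimes L(-Z))=0$ for \emph{every} effective divisor $Z$ of degree $\leq m$.
\end{lem}
\pr $a)$ By Serre duality it suffices to prove that if $H^0(E\otimes L)\neq 0$ for $L$ general in $J^e$, then $\mu(E)+e\geq g+1-r$. Put $n_j:=h^0(E\otimes L)$ for $L$ general in $J^j$. The number $q_j:=n_j-n_{j-1}$ is the rank of the subsheaf generated by $H^0(E\otimes L)$, so $1\leq q_e\leq\ldots\leq q_{e+r}\leq r$. Hence $q_{j+1}=q_{j+2}>0$ for some $j\leq e+r-2$. The Proposition provides a nonzero subsheaf $G\subset E$ with $\mu(G)+j\geq g-1$, and we conclude by semi-stability.

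$b)$ Let $Y_e\subset J^e$ be the locus where $H^1(F\otimes L)\neq 0$. We have $Y_{e+1}-C\subset Y_e$. If $Y$ is an irreducible closed subvariety of $J^{e+1}$ with $\dim(Y-C)=\dim Y$, it is stable under translation by $C-C$, hence equal to $J^{e+1}$. By induction we get $\dim Y_{d+j}\leq g-1-j$ (the locus being empty if this number is negative). For $j\geq m$, the line bundles $L'(Z)$ with $L'\in Y_{d+j}$ and $Z$ effective of degree $m$ therefore form a proper closed subset of $J^{d+j+m}$. This settles the case $\deg Z=m$, which implies the others.\qed

\medskip
Let $E$ be a stable bundle of rank $r$ and $V$ a finite-dimensional vector space. For a subsheaf $G$ of $V\otimes E$ we put $\delta(G):=\mu(E)\rk G-\deg G$; this number is $\geq 0$.

\begin{lem}\label{sub}
Let $G$ be a subbundle of $V\otimes E$ with $r^2\delta(G)<\min\{s(E),\gon(C)\}$. Then $G=V'\otimes E$ for a subspace $V'$ of $V$.
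\end{lem}
\pr Write $V\otimes E=E^n$, and let $G_i\subset E$ be the image of $G\cap E^i$ under the $i$-th projection. We have $\sum\delta(G_i)=\delta(G)<s(E)/r$, so each $G_i$ has rank $0$ or $r$. Let $I$ be the set of indices with $G_i\neq 0$. The projection $G\rightarrow E^I$ is injective, with a cokernel of length $\delta(G)$; so its image contains $E^I(-Z)$ for some effective divisor $Z$ of degree $\leq\delta(G)$. Thus $G$ is generically the graph of a matrix of homomorphisms $u:E\rightarrow E(Z)$, and it suffices to prove that any such $u$ is a scalar.

The coefficients of the characteristic polynomial of $u$ are rational functions of degree $\leq r\deg Z<\gon(C)$, hence constants. Subtracting an eigenvalue we may assume $\ker u\neq 0$. If the image $H$ of $u$ is nonzero, we get
\[\mu(E)\rk H+\frac{s(E)}{r}\leq\deg H\leq(\mu(E)+\deg Z)\rk H\ ,\]
hence $s(E)\leq r^2\deg Z$, a contradiction.\qed

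\medskip
The last lemma is the classical Cayley--Bacharach property of correspondences with valency.

\begin{lem}\label{corr}
Assume $\End(JC)=\Z$. Let $\Gamma\subset C\times C$ be an irreducible curve dominating both factors, of degree $k$ over the first one, and different from the diagonal $\Delta$. Then $\gon(C)\leq k+1$.
\end{lem}
\pr Near a general point $x$ of $C$, the curve $\Gamma$ is the union of the graphs of $k$ local isomorphisms $y_1,\ldots,y_k$, and the points $x,y_1(x),\ldots,y_k(x)$ are distinct. Since $\Gamma$ acts on $JC$ as an integer $n$, we have $\sum y_i^*\omega=n\omega$ for all $\omega\in H^0(K)$. So these $k+1$ points impose dependent conditions on $H^0(K)$, and their sum moves by Riemann--Roch.\qed

\bigskip
\noindent\textit{Proof of the Theorem} : We start with the curves satisfying $\End(JC)=\Z$. If the statement is false, there is a sequence of such curves $C_i$, with stable rank $r$ bundles $E_i$ violating Raynaud's condition, such that $\gon(C_i)$ and $s(E_i)$ tend to infinity. Then so does the genus. We drop the index $i$; ``bounded'' will mean bounded independently of $i$.

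\smallskip
1) For integers $a,b\geq 0$, put
\[d_a:=\lceil g+r-\mu(E)\rceil+a\quad,\quad d^*_b:=\lceil g+r+\mu(E)\rceil+b\ .\]
Let $P(a,b)$ be the variety of pairs $(L,D)$, where $L\in J^{d_a}$ and $D$ is a sum of $d_a+d^*_b-2g+2$ ordered points. The line bundle $M:=K(D)\otimes L^{-1}$ has degree $d^*_b$. We have $\deg D\leq a+b+2r+3$; for $(L,D)$ general, Lemma \ref{van} $a)$ gives
\[h^0(E\otimes L)\leq r(r+a+2)\quad,\quad h^0(E^*\otimes M)\leq r(r+b+2)\ .\]
We consider the space of relations
\[R(L,D):=\ker\bigl(H^0(E^*\otimes M)\otimes H^0(E\otimes L)\longrightarrow H^0(K(D))\bigr)\ ,\]
whose elements we view as sections $\varphi$ of $(E^*\otimes M)\boxtimes(E\otimes L)$ on $C\times C$. The situation is symmetric in $(E,L,a)$ and $(E^*,M,b)$; note that $s(E^*)=s(E)$. For $p\in C$, replacing $M$ by $M(p)$, or $L$ by $L(p)$, gives inclusions
\begin{equation}\label{inc}
R(L,D)\subset R(L,D+p)\quad,\quad R(L,D)\subset R(L(p),D+p)\ .
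\end{equation}

Let $(L,D)$ be general in $P(a,b)$, and let $x,y$ be two distinct points \emph{of} $D$. Identifying the fibers of line bundles with $\CC$, we define
\begin{align*}
N_x(L,D)&:=\{\varphi(x,\cdot)\ |\ \varphi\in R(L,D)\}\ \subset\ E_x^*\otimes H^0(E\otimes L)\ ,\\
\Lambda_{x,y}(L,D)&:=\{\varphi(x,y)\ |\ \varphi\in R(L,D)\}\ \subset\ E_x^*\otimes E_y\ .
\end{align*}
Let $\nu(a,b)$ and $\lambda(a,b)$ be the dimensions of these spaces. For fixed $(a,b)$ they are bounded. After extracting a diagonal subsequence, we may assume that each of these numbers, and each of their analogues for $E^*$, is independent of $i$ for $i$ large; from now on $\nu$ and $\lambda$ denote the limit values. We will use only finitely many pairs $(a,b)$, chosen independently of $i$, and take $i$ large accordingly.

By (\ref{inc}) the function $\lambda$ is non-decreasing in each variable. Since it is $\leq r^2$, there is $a_0\geq 1$ such that it takes a constant value $q$ for $a,b\geq a_0$. In that range $\Lambda_{x,y}$ is unchanged by the two operations (\ref{inc}), for $p$ general. Likewise, for fixed $a$, $\nu(a,b)$ takes a constant value $\nu(a)$ for $b$ large. For such $b$ we have $N_x(L,D)=N_x(L,D+D')=N_x(L,x+D')$ when $D'$ is general of degree $\deg D-1$. So this space depends only on $(L,x)$; we denote it by $N_x(L)$.

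\smallskip
2) We have $q>0$. Indeed, by hypothesis there is a degree in which a general line bundle $L_0$ satisfies $H^0(E\otimes L_0)\neq 0$ and $H^1(E\otimes L_0)\neq 0$. As $h^0$ is constant near $L_0$, every section of $E\otimes L_0$ extends along every first order deformation of $L_0$. By the standard duality, this means that the Petri map
\[H^0(E^*\otimes K\otimes L_0^{-1})\otimes H^0(E\otimes L_0)\longrightarrow H^0(K)\]
is zero. Lemma \ref{van} $a)$ gives $\deg L_0<d_0$ and $\deg(K\otimes L_0^{-1})<d_0^*$. Adding general points to $L_0$ and to $K\otimes L_0^{-1}$, we find that $R(L,D)$ contains an element $\varphi\neq 0$ for $(L,D)$ general in $P(0,0)$. For $x,y$ general in $C$ we have $\varphi(x,y)\neq 0$. The image of $\varphi$ in $R(L(x),D+x+y)$ is a section of $(E^*\otimes M(y))\boxtimes(E\otimes L(x))$ which is still nonzero at $(x,y)$. Hence $\lambda(1,1)>0$.

\smallskip
3) Let $a\geq 0$, and let $(L,x,y)$ be general in $J^{d_{a+1}}\times C^2$. We claim that
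\begin{equation}\label{cut}
N_x(L(-y))=\{v\in N_x(L)\ |\ v(y)=0\}\ .
\end{equation}
For $y\in D$, the space $R(L(-y),D-y)$ consists of the elements $\varphi$ of $R(L,D)$ with $\varphi(\cdot,y)=0$. This gives the inclusion $\subset$.

For the other one, choose $b$ large enough for both $a$ and $a+1$, and a general divisor $D_0$ containing $y$ such that $(L,D_0+x)\in P(a+1,b)$. The space
\[\Xi:=H^0(E^*\otimes K(D_0)\otimes L^{-1})\otimes E_y\]
has bounded dimension; fix $t$ larger than this bound, and take general points $x_1=x,x_2,\ldots,x_t$. If $\varphi\in R(L,D_0+x_j)$ satisfies $\varphi(x_j,y)=0$, then $\varphi(\cdot,y)$ belongs to $\Xi$; let $\Xi_j\subset\Xi$ be the subspace obtained in this way. Since $t>\dim\Xi$, one of the $\Xi_j$ lies in the sum of the others. The points $x_j$ being general, this holds by symmetry for $\Xi_1$.

Now let $v\in N_x(L)$ with $v(y)=0$, and write $v=\varphi_1(x_1,\cdot)$ with $\varphi_1\in R(L,D_0+x_1)$. We can find elements $\varphi_j\in R(L,D_0+x_j)$, for $j\geq 2$, such that $\varphi:=\varphi_1+\ldots+\varphi_t$, viewed in $R(L,D_0+\sum x_j)$, satisfies $\varphi(\cdot,y)=0$. In that space $\varphi_2,\ldots,\varphi_t$ vanish along $\{x_1\}\times C$, so $\varphi(x_1,\cdot)=v$. Therefore $v\in N_x(L(-y))$, which proves (\ref{cut}).

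\smallskip
4) The image of $N_x(L)$ by evaluation at $y$ is $\Lambda_{x,y}(L,D)$, for $D$ general of large degree containing $x$ and $y$. So (\ref{cut}) gives $\nu(a+1)-\nu(a)=q$ for $a\geq a_0$. We put
\[k:=r^2(r+a_0+2)\quad,\quad a_1:=a_0+2(k+k^2)\ .\]
For $x$ general we apply the Proposition to $F=E_x^*\otimes E$, in degrees $d_{a_0}$ to $d_{a_1}$. We get a subsheaf $G_x\subset E_x^*\otimes E$ of rank $q$ such that
\[N_x(L)=H^0(G_x\otimes L)\quad,\quad H^1(G_x\otimes L)=0\]
for $L$ general in these degrees. The inequality $\chi(G_x\otimes L)\geq 0$ in degree $d_{a_0}$ gives $\delta(G_x)\leq k$. By Lemma \ref{sub}, for $i$ large the saturation of $G_x$ is $V_x\otimes E$ for some subspace $V_x$ of $E_x^*$.

It follows that $\Lambda_{x,y}(L,D)=V_x\otimes E_y$ for $(L,D)$ general in $P(a_0+1,b)$ with $b$ large. Since $\Lambda_{x,y}$ is unchanged by the operations (\ref{inc}), it is stable under $\End(E_y)$ already for $(L,D)$ general in $P(a_0,a_0)$. By symmetry it is also stable under $\End(E_x^*)$. As it is nonzero by 2), it is equal to $E_x^*\otimes E_y$. Thus $q=r^2$, and the quotient $(E_x^*\otimes E)/G_x$ is a torsion sheaf, of length $\delta(G_x)\leq k$.

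\smallskip
5) We now fix $L$ general in $J^{d_{a_1}}$, and put $W:=H^0(E\otimes L)$; its dimension $w$ is bounded. The spaces $N_x(L)$ are the general fibers of a subbundle $N$ of $E^*\otimes W$. Let $p_1,p_2$ be the projections of $C\times C$ onto $C$, and let $\mathscr{T}$ be the cokernel of the evaluation map $p_1^*N\rightarrow E^*\boxtimes(E\otimes L)$. For $x$ general, $G_x\otimes L$ is globally generated by Lemma \ref{van} $b)$, so the restriction of $\mathscr{T}$ to $\{x\}\times C$ is $\bigl((E_x^*\otimes E)/G_x\bigr)\otimes L$. Hence the components of the support of $\mathscr{T}$ which dominate the first factor are curves, of total degree $\leq k$ over that factor. For $i$ large, Lemma \ref{corr} shows that each of them is either $\Delta$ or of the form $C\times\{z\}$. Let $Z_0$ be $k$ times the sum of these points $z$. Then $\deg Z_0\leq k^2$, and $G_x$ contains $E_x^*\otimes E(-kx-Z_0)$, so that
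\begin{equation}\label{jets}
N_x(L)\supset E_x^*\otimes H^0(E\otimes L(-kx-Z_0))\qquad\text{for $x$ general.}
\end{equation}

Put $Z:=k\Delta+C\times Z_0$ and $\mathscr{P}:=p_{1*}\bigl(p_2^*(E\otimes L)_{|Z}\bigr)$. By Lemma \ref{van} and the choice of $a_1$, the natural maps $W\otimes\O_C\rightarrow\mathscr{P}\rightarrow E\otimes L$ are surjective. They give a chain of subbundles
\[\O_C\ \subset\ \sEnd(E)\ \subset\ \sHom(\mathscr{P},E\otimes L)\ \subset\ W^*\otimes E\otimes L\ .\]
Let $Q'\subset Q$ be the quotients of the last two by $\O_C$. We will compare their spaces of sections.

The bundle $Q^*$ is the kernel of $E^*\otimes L^{-1}\otimes W\rightarrow\O_C$, so $R(L,D)=H^0(Q^*\otimes K(D))$ for all $D$. Choose a general divisor $D_0$, of bounded degree, such that $N_x(L)=N_x(L,D_0+x)$ for $x$ general. Let $\tau\in H^0(Q(-D_0))$. For $\varphi\in R(L,D_0+x)$ the form $\langle\tau,\varphi\rangle$ belongs to $H^0(K(x))$, so its residue at $x$ is zero; in other words, $\tau(x)$ is orthogonal to $N_x(L)$. By (\ref{jets}), any lift of $\tau(x)$ to a linear map $W\rightarrow(E\otimes L)_x$ vanishes on the kernel of $W\rightarrow\mathscr{P}_x$. Thus $\tau$ takes its values in $Q'$ at a general point, hence everywhere. This gives
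\[h^0(Q')\geq h^0(Q(-D_0))\geq\chi(Q(-D_0))=g-1+w^2-(rw-1)\deg D_0\ .\]

On the other hand, the kernel of $\mathscr{P}\rightarrow E\otimes L$ has a filtration whose quotients are the bundles $E\otimes L\otimes K^j$ for $0<j<k$, and one copy of $\O_C(-kz)^{\oplus r}$ for each point $z$ of $Z_0$, counted with multiplicity. So $Q'$ has a filtration with quotients
\[\sEnd(E)/\O_C\quad,\quad\sEnd(E)\otimes K^{-j}\quad,\quad(E\otimes L(kz))^{\oplus r}\ .\]
Since $E$ is stable, the bundles of the first two types have no nonzero section. Therefore $h^0(Q')\leq k^2r(w+rk)$. The two estimates together show that $g$ is bounded, a contradiction. This proves the Theorem for curves of large gonality with $\End(JC)=\Z$, with some constant $c>0$.

\smallskip
6) Put $c(r):=2(r-1)c$. A very general curve of genus $g$ has $\End(JC)=\Z$ and gonality $>g/2$. Every rank $r$ bundle satisfies $s(E)\leq(r-1)g$ \cite{MS}; so if $s(E)\geq c(r)$ the gonality is $\geq c$, and $E$ satisfies Raynaud's condition. Finally, up to twist, the stable rank $r$ bundles on curves of genus $g$ form a bounded family, in which the inequality $s(E)\geq c(r)$ and Raynaud's condition are both open. The curves carrying a counter-example thus form a constructible subset of the moduli space. It does not contain the very general point, so it is not dense.\qed

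\begin{thebibliography}{BNR}

\bibitem[B]{B} A. Beauville: \emph{Vector bundles on curves and theta functions}. Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math. \textbf{45} (2006), 145--156.

\bibitem[BNR]{BNR} A. Beauville, M.S. Narasimhan, S. Ramanan: \emph{Spectral curves and the generalised theta divisor}. J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem[F]{F} G. Faltings: \emph{Stable $G$-bundles and projective connections}. J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[FL]{FL} G. Farkas, E. Larson: \emph{The minimal resolution property for points on general curves}. arXiv:2209.11308.

\bibitem[FMP]{FMP} G. Farkas, M. Musta\c{t}\u{a}, M. Popa: \emph{Divisors on $\mathscr{M}_{g,g+1}$ and the minimal resolution conjecture for points on canonical curves}. Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 553--581.

\bibitem[H]{H} G. Hein: \emph{Raynaud's vector bundles and base points of the generalized Theta divisor}. Math. Z. \textbf{257} (2007), 597--611.

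\bibitem[JM]{JM} K. Joshi, V.B. Mehta: \emph{Vector bundles with Theta divisors I: Bundles on Castelnuovo curves}. arXiv:0712.0202.

\bibitem[L]{L} \emph{Linear bounds for generalized theta functions}. Preprint, arXiv:2612.46892.

\bibitem[MS]{MS} S. Mukai, F. Sakai: \emph{Maximal subbundles of vector bundles on a curve}. Manuscripta Math. \textbf{52} (1985), 251--256.

\bibitem[Pa]{Pa} C. Pauly: \emph{On the base locus of the linear system of generalized theta functions}. Math. Res. Lett. \textbf{15} (2008), 699--703.

\bibitem[Po]{Po} M. Popa: \emph{On the base locus of the generalized theta divisor}. C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 507--512.

\bibitem[R]{R} M. Raynaud: \emph{Sections des fibr\'es vectoriels sur une courbe}. Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[RT]{RT} B. Russo, M. Teixidor i Bigas: \emph{On a conjecture of Lange}. J. Algebraic Geom. \textbf{8} (1999), 483--496.

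\bibitem[S]{S} O. Schneider: \emph{Sur la dimension de l'ensemble des points base du fibr\'e d\'eterminant sur $\mathscr{SU}_C(r)$}. Ann. Inst. Fourier \textbf{57} (2007), 481--490.

\end{thebibliography}
\end{document}
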